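\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[$(2,3,5)$-distributions and Lie contact structures]{An elementary route from $(2,3,5)$-distributions to Lie contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leistner, Nurowski and Sagerschnig showed that a $(2,3,5)$-distribution induces a Lie contact structure on a seven-dimensional bundle, and that one of the two structures is flat exactly when the other is. We prove this theorem without Cartan connections and without representation theory. The Lie contact structure is read off from the Levi-Civita connection of a metric that is found by solving two linear equations. If the Lie contact structure is flat, the five-manifold becomes a totally umbilic hypersurface in $\R^{3,3}$, and this identifies the distribution.
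\end{abstract}

\maketitle

\section{Introduction}

A rank $2$ distribution $\D$ on a $5$-manifold $M$ is of type $(2,3,5)$ if $\D^2=[\D,\D]$ has rank $3$ and $[\D,\D^2]=TM$. The basic example is spanned on $\R^5$ by
\begin{equation}\label{HC}
\partial_q,\qquad \partial_x+p\,\partial_y+q\,\partial_p+q^2\partial_z ,
\end{equation}
and $\D$ is called \emph{flat} if it is locally equivalent to this example. Cartan \cite{cartan} solved the equivalence problem for such distributions by constructing a canonical connection with values in the split exceptional Lie algebra $\mathfrak{g}_2$. From that connection Nurowski \cite{nurowski} derived a conformal structure on $M$, which reflects the inclusion $\mathfrak{g}_2\subset\mathfrak{so}(3,4)$.

Another geometry belonging to $\mathfrak{so}(3,4)$ lives in dimension seven. It is a Lie contact structure \cite{SY,miyaoka}: a contact distribution written, compatibly with its Levi bracket, as a tensor product of bundles of ranks $2$ and $3$. The model is the manifold of totally null $2$-planes in a $7$-dimensional space of split signature, and a Lie contact structure is \emph{flat} if it is locally isomorphic to the model. Leistner, Nurowski and Sagerschnig related the two geometries as follows.

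\begin{theorem}[{\cite[Theorem 1.1]{LNS}}]\label{main}
For every $(2,3,5)$-distribution $\D$, the $7$-manifold $\T=\mathbb{P}(\D^2)\setminus\mathbb{P}(\D)$ has a Lie contact structure of signature $(1,2)$ that depends naturally on $\D$. This structure is flat if and only if $\D$ is flat.
\end{theorem}

Their proof, the only one we know of, encodes both structures as normal parabolic geometries \cite{CSbook} and extends Cartan's connection from $\mathfrak{g}_2$ to $\mathfrak{so}(3,4)$. To decide flatness from the curvature of the extended connection, one has to know that it is again normal. This is \cite[Lemma 5.1]{LNS}, whose proof uses Kostant's theorem \cite{kostant} and a result of \v{C}ap \cite{cap} on the values of the curvature.

Our proof needs only linear algebra, Koszul's formula and the Frobenius theorem. It is built on one family of objects, the totally null $2$-planes $\Pi\subset T_mM$ that meet $\D$ in a line. In Section~\ref{construction} a condition on these planes singles out a conformal metric. The tensor product structure is then obtained by collecting, for each $\Pi$, the tangent vectors of $\T$ whose horizontal and vertical parts both lie in $\Pi$. In Section~\ref{flatness} we treat flatness. A flat Lie contact structure immerses $M$ in the space of null $3$-planes, locally $\R^{3,3}$, and the second fundamental form vanishes on the planes $\Pi$. So $M$ is a hyperplane or a pseudo-sphere. Section~\ref{comparison}, which is not needed for the theorem, checks that our structure is the one constructed in \cite{LNS}. We do not reprove the holonomy results of that paper.

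Several ingredients have precedents. The conformal class is Nurowski's. Other constructions of it that avoid Cartan's connection are due to Agrachev and Zelenko \cite{AZ} and to \v{C}ap and Sagerschnig \cite{CS}. The latter write down a metric and compute how it transforms, whereas we impose an invariant condition and solve it. That condition was suggested by the twistor spinor of Hammerl and Sagerschnig \cite{HS}; see also \cite{TC}. Horizontal and vertical parts are the classical means of defining Lie contact structures on unit sphere bundles \cite{SY,miyaoka}. The metric and the rank $3$ distribution on $\R^{3,3}$ are the flat case of a construction of Bryant \cite{bryant}. Bor, Hern\'andez Lamoneda and Nurowski \cite{BHN} showed that this distribution induces a flat $(2,3,5)$-distribution on a pseudo-sphere. None of these results is assumed in the proof.

\section{Algebraic and geometric preliminaries}

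All objects are smooth. A \emph{null} subspace is a totally null one. For $c,e\in\R^2$ we put $\eps(c,e)=c_1e_2-c_2e_1$.

\subsection{The flat distribution}\label{flatdist}
Let $X_1,X_2$ be a frame of a $(2,3,5)$-distribution and $Z=[X_1,X_2]$. Suppose that $[X_1,Z]$ and $[X_2,Z]$ commute with $X_1$ and $X_2$. This holds for \eqref{HC}, where the two brackets are $2\partial_z$ and $-\partial_y$. The frame $X_1,X_2,Z,[X_1,Z],[X_2,Z]$ then has the same constant structure functions as for \eqref{HC}. By the Frobenius theorem, two such frames are related by a local diffeomorphism taking any given point to any other. So the distribution is flat.

\subsection{Null planes}\label{planes}
Let $g$ be an inner product of signature $(3,2)$ and $D$ a null $2$-plane. Then $g$ is positive on the line $D^\perp/D$. Fix a line $\ell\subset D^\perp$ not contained in $D$. The space $\ell^\perp$ has signature $(2,2)$, so its elements can be written linearly as $X_a+Y_b$ with $a,b\in\R^2$, where
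\begin{equation}\label{basis}
X_a\in D,\qquad g(Y_a,Y_b)=0,\qquad g(X_a,Y_b)=\eps(a,b).
\end{equation}
The vectors in $\ell^\perp$ orthogonal to $X=X_c\neq0$ are the $X_a+tY_c$, and such a vector has square $2t\,\eps(a,c)$. Hence exactly one null plane in $\ell^\perp$ other than $D$ contains $X$, namely
\[
\Pi_X=\Span(X_c,Y_c).
\]
It depends on $\ell$, which we leave out of the notation.

\begin{lemma}\label{cone}
A quadratic form that vanishes on $\Pi_X$ for all $X$, and for all $\ell$ in a non-empty open set of lines, is a multiple of $g$.
\end{lemma}

\begin{proof}
Consider the null vectors $\xi\notin D$ orthogonal to one of these lines. Since $g(\xi,\cdot)$ is non-zero on $D$, they form a non-empty open subset of the null cone. Each of them lies in $\Pi_X$, where $X$ spans $D\cap\xi^\perp$. Such an open subset is Zariski dense in the irreducible quadric $g=0$.
\end{proof}

\subsection{Lie contact structures}\label{liecontact}
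A \emph{Lie contact structure of signature $(1,2)$} on a $7$-manifold consists of a contact distribution $\cH$, bundles $E$ and $F$ of ranks $2$ and $3$, a metric $h$ of signature $(1,2)$ on $F$, and an isomorphism $\cH\cong E^*\otimes F$ for which the Levi bracket is $\mathrm{O}(h)$-invariant. The last condition says that, for a contact form $\theta$, the form $\der\theta|_\cH$ is the product of an area form on $E^*$ with $h$.

We call the $3$-planes $e\otimes F$, for $0\neq e\in E^*$, the \emph{rulings}; compare \cite{zadnik}. A local diffeomorphism that maps rulings to rulings is locally an isomorphism of Lie contact structures. Indeed, it preserves $\cH$, which the rulings span, and a linear isomorphism preserving the rulings is a tensor product. The factor acting on $F$ is conformal, because $\der\theta|_\cH$ is preserved up to scale. Since $h$ and $-h$ have different signatures, this factor can be rescaled to an isometry.

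For the model, let $\V=\R^3\oplus\R\oplus\R^3$ carry the quadratic form
\[
Q(a,s,b)=a\cdot b+s^2 ,
\]
and let $N$ be the $7$-manifold of null $2$-planes $\E\subset\V$. Its Lie contact structure is
\[
\cH_\E=\Hom(\E,\E^\perp/\E)\subset T_\E N\subset\Hom(\E,\V/\E),
\]
with $h$ induced by $-Q$. The rulings are the spaces $R_z=\{\delta\in T_\E N:\delta z=0\}$ for $0\neq z\in\E$. Note that $R_z$ is the tangent space of the $3$-manifold $N_z$ of null planes containing $z$.

\section{From the distribution to the Lie contact structure}\label{construction}

Let $\D$ be a $(2,3,5)$-distribution on $M$. We first attach a conformal class to $\D$, and then use it to prove the first half of Theorem~\ref{main}.

\subsection{Adapted metrics}

\begin{definition}
A metric $g$ of signature $(3,2)$, with Levi-Civita connection $\nabla$, is \emph{adapted} to $\D$ if $\D^\perp=\D^2$ and the following hold.
\begin{itemize}
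\item[(A1)] $4\,g(X,[X',W])=3\,g([X,X'],W)$ for all sections $X,X'$ of $\D$ and $W$ of $\D^2$.
\item[(A2)] If $\Pi\subset T_mM$ is a null plane meeting $\D_m$ in a line, and $X$ is a section of $\D$ with $X_m\in\Pi$, then $\nabla_\xi X\in\D_m+\Pi$ for all $\xi\in\Pi$.
\end{itemize}
\end{definition}

Both conditions are tensorial in the sections involved. They are also conformally invariant. For (A2) this holds because the connection of $e^{2\sigma}g$ is
\begin{equation}\label{weyl}
\hat\nabla_\xi X=\nabla_\xi X+\Upsilon(\xi)X+\Upsilon(X)\xi-g(\xi,X)\Upsilon^\sharp,\qquad \Upsilon=\der\sigma .
\end{equation}

\begin{proposition}\label{metric}
Adapted metrics exist near every point and are unique up to a positive factor. They therefore define a conformal class on $M$.
\end{proposition}

\begin{proof}
Let $X_1,X_2$ be a local frame of $\D$. Put $Z=[X_1,X_2]$ and $X_c=c_1X_1+c_2X_2$ for $c\in\R^2$. We fix the scale by $g(Z,Z)=4$, so that (A1) becomes $g(X_c,[X_e,Z])=3\eps(c,e)$. Recall that $S\mapsto\eps(Sc,c)$ identifies trace-free $2\times2$ matrices with quadratic forms in $c$. Hence, given a metric with $\D^\perp=\D^2$ and (A1), there are at each point a unique linear form $P$ and a unique trace-free matrix $S$ such that the vectors
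\begin{equation}\label{Y}
Y_c=[X_c,Z]+P(c)Z+X_{Sc}
\end{equation}
are null and orthogonal to $Z$. Conversely, every pair $(P,S)$ defines such a metric by
\begin{equation}\label{products}
g(Z,Z)=4,\qquad g(X_c,Y_e)=3\eps(c,e),\qquad\text{all other products zero.}
\end{equation}
The one-forms $g(X_c,\cdot)$ do not depend on $(P,S)$, and $g(Z,\cdot)$ does not depend on $S$. We show that (A2) holds for exactly one pair $(P,S)$.

Fix $c,c'$ with $\eps(c,c')=1$ and write $X=X_c$, $X'=X_{c'}$, $Y=Y_c$. Thus $[X,X']=Z$ and $g(X',Y)=-3$. The null planes $\Pi\neq\D$ containing $X$ are
\[
\Pi=\Span(X,\;Y+3\tau Z+6\tau^2X'),\quad\tau\in\R,\qquad\text{and}\qquad(\D+\Pi)^\perp=\Span(X,\;Z+4\tau X').
\]
Put $\Gamma(A,B)=g(\nabla_AX,B)$. Since $\Gamma(\cdot,X)=0$, condition (A2) says that for all $c$ and $\tau$
\begin{equation}\label{cubic}
\Gamma(X,\,Z+4\tau X')=0,\qquad \Gamma(Y+3\tau Z+6\tau^2X',\,Z+4\tau X')=0 .
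\end{equation}
The products \eqref{products} are constant, so for our frame fields Koszul's formula is
\[
2\Gamma(A,B)=g([A,X],B)-g([X,B],A)+g([B,A],X).
\]
It gives
\[
\Gamma(X,X')=\Gamma(X,Z)=\Gamma(X',X')=0,\quad \Gamma(X',Z)=-2,\quad\Gamma(Z,X')=1,\quad\Gamma(Z,Z)=4P(c).
\]
So the first equation in \eqref{cubic} holds, and the terms in $\tau^2$ and $\tau^3$ of the second vanish. What remains is
\begin{equation}\label{remains}
3P(c)+\Gamma(Y,X')=0,\qquad\Gamma(Y,Z)=0 .
\end{equation}
Here
\begin{align*}
2\Gamma(Y,X')&=g([Y,X],X')-g([Y,X'],X),\\
2\Gamma(Y,Z)&=g([Y,X],Z)-g([X,Z],Y)+g([Z,Y],X),
\end{align*}
and we insert \eqref{Y}. In the first line, $X_{Sc}$ contributes nothing and $P(c)Z$ contributes $3P(c)$ to each of the two terms. In the second line, the middle term equals $3\eps(Sc,c)$, while $X_{Sc}$ contributes $4\eps(Sc,c)$ and $3\eps(Sc,c)$ to the outer terms. With $Y^0=[X,Z]$ and $Y^P=Y^0+P(c)Z$, equations \eqref{remains} become
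\begin{equation}\label{solve}
\begin{aligned}
12\,P(c)&=g([Y^0,X_2],X_1)-g([Y^0,X_1],X_2),\\
10\,\eps(Sc,c)&=g([X,Y^P],Z)+g([Y^P,Z],X).
\end{aligned}
\end{equation}
In the first of these we replaced $(X,X')$ by $(X_1,X_2)$, using skew-symmetry and $\eps(c,c')=1$. Its right side is linear in $c$ and independent of $(P,S)$, so it determines $P$. The right side of the second is quadratic in $c$ and independent of $S$, so it then determines $S$.
\end{proof}

\subsection{The Lie contact structure on $\T$}\label{structure}
Let $\pi:\T\to M$ be the projection and $g$ a local adapted metric. Locally on $\T$, choose a unit vector $r$ spanning each line $\ell$. For $v\in T_\ell\T$ put
\[
\xi=\pi_*v,\qquad\eta=\nabla_vr\in\ell^\perp,\qquad\theta(v)=g(r,\xi).
\]
The pair $(\xi,\eta)$ determines $v$, and since $\nabla$ is torsion-free,
\begin{equation}\label{dtheta}
\der\theta(v,v')=g(\eta,\xi')-g(\eta',\xi).
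\end{equation}
Let $\cH=\ker\theta$. For $0\neq X\in\D_{\pi(\ell)}$, with $\Pi_X\subset\ell^\perp$ as in Section~\ref{planes}, define
\begin{equation}\label{HX}
\cH_X=\{v\in\cH_\ell:\ \xi\in\Pi_X\text{ and }\eta\in\Pi_X\}.
\end{equation}
By \eqref{weyl}, replacing $g$ by $e^{2\sigma}g$ replaces $\eta$ by $e^{-\sigma}(\eta+\Upsilon(r)\xi)$ for $v\in\cH$. So $\cH$ and the spaces $\cH_X$ depend only on $\D$.

\begin{proposition}\label{lie}
The spaces $\cH_X$ are the rulings of a Lie contact structure of signature $(1,2)$ on $\T$ that is natural in $\D$. The vertical bundle of $\pi$ has the form $E^*\otimes f_0$ for a null line $f_0\subset F$.
\end{proposition}

\begin{proof}
Differentiating $g(r,X)=0$ gives
\begin{equation}\label{tangent}
g(\eta,X)+g(r,\nabla_\xi X)=0\qquad\text{for all sections $X$ of $\D$.}
\end{equation}
These are two independent linear conditions on $(\xi,\eta)\in\ell^\perp\oplus\ell^\perp$. As $\cH_\ell$ has dimension $6$, it is their whole solution space.

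Choose a basis \eqref{basis} of $\ell^\perp$, and extend the $X_c$ to sections of $\D$. By (A2), the bilinear forms $g(r,\nabla_{X_a}X_c)$ and $g(r,\nabla_{Y_a}X_c)$ vanish for $a=c$. So they equal $\mu\,\eps(a,c)$ and $\nu\,\eps(a,c)$ for some numbers $\mu,\nu$. Moreover $g(r,[X_a,X_c])=2\mu\,\eps(a,c)$, and therefore $\mu\neq0$. For $\xi=X_a+Y_b$ and $\eta=X_d+Y_e$, equation \eqref{tangent} now reads
\[
e=\mu a+\nu b .
\]
Thus $(a,b,d)\in(\R^2)^3$ are linear coordinates on $\cH_\ell$, and $\cH_{X_c}$ is the $3$-plane $a,b,d\in\R c$. Put $E=\pi^*\D^*$ and
\[
F_\ell=\{f\in\Hom(\D_{\pi(\ell)},\cH_\ell):\ f(X)\in\cH_X\text{ for all }X\neq0\}.
\]
The elements of $F_\ell$ are the maps $X_c\mapsto(\alpha c,\beta c,\gamma c)$ with $\alpha,\beta,\gamma\in\R$. Hence $F$ is a smooth bundle of rank $3$, and evaluation $E^*\otimes F\to\cH$ is an isomorphism taking $X\otimes F$ to $\cH_X$. By \eqref{dtheta},
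\[
\der\theta(v,v')=\eps(d,b')+\eps(b,d')-2\mu\,\eps(a,a')-\nu\,\eps(b,a')-\nu\,\eps(a,b').
\]
This says that
\[
\der\theta(fX,f'X')=g(r,[X,X'])\,h(f,f'),\qquad\text{where}\quad h(f,f)=-\alpha^2+\beta(\gamma-\nu\alpha)/\mu .
\]
The form $h$ has signature $(1,2)$. So $\cH$ is contact, with $\mathrm{O}(h)$-invariant Levi bracket. A change of $g$ or of the sign of $r$ multiplies $\der\theta|_\cH$ and $g(r,\cdot)$ by the same factor, so $h$ depends only on $\D$. Hence the structure is globally defined, and equivalences of distributions lift to isomorphisms. Finally, the vertical vectors are those with $a=b=0$, and the line $\alpha=\beta=0$ is null for $h$.
\end{proof}

\section{Flatness}\label{flatness}

Both implications in the second half of Theorem~\ref{main} come from one picture, in which $M$ is a hypersurface in the space of null $3$-planes of $\V$.

\subsection{The space of null $3$-planes}
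The null $3$-planes in $\V$ that project isomorphically to the first summand are
\[
L_m=\{(a,\;x\cdot a,\;y\times a-(x\cdot a)x):a\in\R^3\},\qquad m=(x,y)\in\R^3\times\R^3 .
\]
We write $\R^{3,3}$ for this chart with the flat metric $G=\der x\cdot\der y$, and we put
\[
\omega=\der y-x\times\der x,\qquad\Delta=\ker\omega .
\]
Then $(\der x,\omega)$ is a coframe and $G=\der x\cdot\omega$, so $\Delta$ is null of rank $3$. A non-degenerate hypersurface has no null tangent $3$-planes, so $\Delta$ cuts out a rank $2$ distribution on it.

For $0\neq z=(a,s,b)\in L_m$, the points $m'$ with $z\in L_{m'}$ form the affine subspace
\begin{equation}\label{Az}
A_z:\qquad x\cdot a=s,\qquad y\times a=b+sx .
\end{equation}
Its space of directions is
\begin{equation}\label{TAz}
TA_z:\qquad\der x\cdot a=0,\qquad\der y\times a=s\,\der x .
\end{equation}
At $m$, these equations are equivalent to $\der x\cdot a=0$ and $\omega\times a=0$. This shows three things:
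\begin{itemize}
\item[(i)] $TA_z$ is a null $3$-plane;
\item[(ii)] $TA_z\cap\Delta_m=\{w\in\Delta_m:a\cdot\der x(w)=0\}$;
\item[(iii)] $TA_z\cap TA_{z'}\subset\Delta_m$ if $z,z'\in L_m$ are linearly independent.
\end{itemize}

\begin{lemma}\label{hyperplane}
On the hyperplane $M_0=\{x_3=y_3\}$, the distribution $\D_0=\Delta\cap TM_0$ is a flat $(2,3,5)$-distribution, and the restriction of $G$ is adapted to it.
\end{lemma}

\begin{proof}
With $t=x_3=y_3$, the metric is $\der x_1\der y_1+\der x_2\der y_2+\der t^2$, and $\D_0$ is spanned by
\[
X_1=\partial_{x_1}-x_2\partial_t-x_2^2\partial_{y_1}+(x_1x_2+t)\partial_{y_2},\qquad
X_2=\partial_{x_2}+x_1\partial_t+(x_1x_2-t)\partial_{y_1}-x_1^2\partial_{y_2}.
\]
We find
\[
Z=2\partial_t+4x_2\partial_{y_1}-4x_1\partial_{y_2},\qquad[X_1,Z]=-6\partial_{y_2},\qquad[X_2,Z]=6\partial_{y_1}.
\]
The last two fields commute with all the others, so $\D_0$ is flat by Section~\ref{flatdist}. The metric satisfies \eqref{products} with $P=0$ and $S=0$, and this pair solves \eqref{solve}.
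\end{proof}

\begin{lemma}\label{umbilic}
On every non-degenerate affine hyperplane, and on every pseudo-sphere $G(m-m_0,m-m_0)=\mathrm{const}\neq0$, the distribution cut out by $\Delta$ is flat.
\end{lemma}

\begin{proof}
The following maps preserve $\Delta$:
\[
(x,y)\mapsto(x+x_0,\;y+y_0+x_0\times x),\qquad
(x,y)\mapsto(Bx,\;\det(B)B^{-T}y),\qquad
(x,y)\mapsto-\frac{(y,x)}{x\cdot y}.
\]
Here $B\in\mathrm{GL}(3,\R)$. The maps of the first kind preserve $\der x$ and $\omega$, so they are isometries, and they act transitively. The second kind is compatible with the cross product. For the third map, let $(x',y')$ be the image and $\rho=x\cdot y$. On $\Delta$ we have $\der\rho=y\cdot\der x$, and so
\[
x'\times\der x'=\rho^{-2}\,y\times(x\times\der x)=\rho^{-2}(x\,\der\rho-\rho\,\der x)=\der y' .
\]

Given a point of a pseudo-sphere, move its antipode to the origin by a map of the first kind. The point then has $x\cdot y\neq0$, and the pseudo-sphere is $x\cdot y+\alpha\cdot x+\beta\cdot y=0$ with $\alpha\cdot\beta\neq0$. The third map takes it to the non-degenerate hyperplane $\alpha\cdot y+\beta\cdot x=1$.

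A map of the first kind takes any non-degenerate hyperplane to one of the form $\alpha\cdot x+\beta\cdot y=0$, again with $\alpha\cdot\beta\neq0$. Choose $B$ with first two columns orthogonal to $\alpha$, third column $\beta/(\alpha\cdot\beta)$, and determinant $-1/(\alpha\cdot\beta)$. The second map then takes $M_0$ to this hyperplane, and Lemma~\ref{hyperplane} applies.
\end{proof}

\subsection{The Lie contact structure of the flat distribution}

\begin{proposition}\label{forward}
If $\D$ is flat, then so is the Lie contact structure on $\T$.
\end{proposition}

\begin{proof}
By naturality we may take $(M,\D)=(M_0,\D_0)$, with the metric induced by $G$. The normal $n=\partial_{x_3}-\partial_{y_3}$ has $G(n,n)=-1$. Projection along $n$ maps $\Delta_m$ isomorphically onto $\D_m^\perp$. So each $\ell\in\T$ over $m$ is spanned by a unique vector $r$ with $r+n\in\Delta_m$, and $r$ has unit length. Define
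\[
\varphi:\T\to N,\qquad\varphi(\ell)=\{(a,s,b)\in L_m:\ a\cdot\der x(r+n)=0\}.
\]
Let $0\neq z\in\varphi(\ell)$. By (ii), $r+n\in TA_z$. Hence $TA_z\cap TM_0$ is a null plane orthogonal to $r$. It meets $\D$ in the line $\R X$ on which $a\cdot\der x=0$, so it is $\Pi_X$. Since $\Delta_m=\D_m\oplus\R(r+n)$, the correspondence $\R z\mapsto\R X$ is a bijection from $\mathbb{P}(\varphi(\ell))$ to $\mathbb{P}(\D_m)$.

Suppose that $\varphi_*v\in R_z$. Along a curve $\ell_t$ with initial velocity $v$ we can then choose $z_t\in\varphi(\ell_t)$ with $z_0=z$ and $\dot z_0=0$. The point $\pi(\ell_t)$ satisfies \eqref{Az} for $z_t$, and the vector $r_t+n$ satisfies \eqref{TAz} for $z_t$. Differentiating at $t=0$ shows that $\xi$ and $\eta=\dot r_0$ lie in $TA_z$. Both are tangent to $M_0$, so they lie in $\Pi_X$. Thus
\[
\varphi_*^{-1}(R_z)\subset\cH_X .
\]
Distinct rulings intersect trivially, so $\ker\varphi_*=0$ and $\varphi$ is a local diffeomorphism. By dimension, $\varphi_*\cH_X=R_z$. So $\varphi$ is a local isomorphism by Section~\ref{liecontact}.
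\end{proof}

\subsection{The converse}

\begin{proposition}\label{converse}
If the Lie contact structure is flat near $\ell_0\in\T$, then $\D$ is flat near $\pi(\ell_0)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be an isomorphism from a neighbourhood $U$ of $\ell_0$ onto an open subset of $N$. We shrink $U$ freely, keeping it and its fibres connected, and replace $M$ by $\pi(U)$.

\emph{Step 1: $M$ is a hypersurface in $\R^{3,3}$.} Let $\E=\varphi(\ell)$. By Proposition~\ref{lie}, $\varphi_*$ maps the vertical space at $\ell$ onto $\Hom(\E,L/\E)$ for some null $3$-plane $L\supset\E$. Along a fibre of $\pi$, choose a frame $z_1,z_2,z_3$ of $L$ with $z_1,z_2\in\E$. Then $\der z_i\equiv\gamma_iz_3$ modulo $\E$ for $i=1,2$, where $\gamma_1,\gamma_2$ is a coframe of the fibre. Applying $\der$ gives $\gamma_i\wedge\der z_3\equiv0$ modulo $L$ for both $i$, whence $\der z_3\equiv0$ modulo $L$. So $L$ is constant along the fibres.

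After composing $\varphi$ with an element of $\mathrm{O}(Q)$, we can write $L=L_{\lambda(\pi(\ell))}$ for a map $\lambda:M\to\R^{3,3}$. If $\lambda_*\pi_*v=0$, then $\varphi_*v\in\Hom(\E,L/\E)$, so $v$ is vertical. Hence $\lambda$ is an immersion. We identify $M$ with its image, so that $\varphi(\ell)\subset L_{\pi(\ell)}$.

\emph{Step 2: the induced metric is adapted.} For $\ell\in U$ and $0\neq X\in\D_{\pi(\ell)}$, choose $z\in\varphi(\ell)$ with $\varphi_*\cH_X=R_z$. The $3$-manifold $\varphi^{-1}(N_z)$ has tangent space $\cH_X$ at $\ell$, and $\pi$ maps it into $A_z$. Therefore
\[
\Pi_X=\pi_*\cH_X\subset TA_z .
\]
By (i) and Lemma~\ref{cone}, the restriction of $G$ to $M$ is a multiple of an adapted metric. The factor vanishes nowhere, since $\R^{3,3}$ has no null $5$-planes. Replacing $G$ by $-G$ if necessary, we may take this restriction as our adapted metric $g$. Let $n$ be a normal field with $G(n,n)=-1$.

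\emph{Step 3: $\D=\Delta\cap TM$.} The null $3$-plane $TA_z$ lies between $\Pi_X$ and $\Pi_X^\perp=\Pi_X\oplus\Span(r,n)$. So it contains exactly one of the vectors $r\pm n$. The set of pairs $(\ell,\R z)$ is connected, so the sign is constant, and we may assume that
\begin{equation}\label{rn}
r+n\in TA_z\qquad\text{for all $\ell\in U$ and $0\neq z\in\varphi(\ell)$.}
\end{equation}
By (iii), $r+n\in\Delta$. As $\ell$ moves in a fibre, $r$ fills an open subset of an affine plane parallel to $\D$. Hence $\D\subset\Delta\cap TM$, and both have rank $2$.

\emph{Step 4: $M$ is totally umbilic.} By \eqref{rn}, along $\varphi^{-1}(N_z)$ the vector $r+n$ stays in the fixed null space $TA_z$. Differentiate it along $v\in\cH_X$ and pair the result with $\xi=\pi_*v\in TA_z$. Since $\xi$ and $\eta$ lie in the null plane $\Pi_X$, we get
\[
0=g(\eta,\xi)+G(\der n(\xi),\xi)=G(\der n(\xi),\xi).
\]
So the second fundamental form vanishes on all the planes $\Pi_X$. By Lemma~\ref{cone}, $\der n=\kappa\,\der m$ for a function $\kappa$, where $m$ is the position vector. Applying $\der$ shows that $\kappa$ is constant, and hence so is $n-\kappa m$. Thus $M$ is open in a non-degenerate hyperplane or in a pseudo-sphere. By Step 3 and Lemma~\ref{umbilic}, $\D$ is flat.
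\end{proof}

Propositions~\ref{lie}, \ref{forward} and \ref{converse} together prove Theorem~\ref{main}.

\section{Relating the two constructions}\label{comparison}

We finish by checking that Proposition~\ref{lie} gives the structure of \cite{LNS}, in the notation of \cite[Theorem 4.1]{LNS}. The Cartan bundle of $\D$ fibres over $\T$. It has a coframe $\theta^0,\dots,\theta^6,\Omega_1,\dots,\Omega_7$, in which the $\theta^i$ are semibasic over $\T$. A local section over $M$ makes $\theta^0,\dots,\theta^4$ a coframe of $M$. Its dual frame satisfies $\D=\Span(e_3,e_4)$, and the induced section of $\T$ is $\R e_0$. Nurowski's conformal class is represented by
\[
g=\tfrac43(\theta^0)^2+2\theta^1\theta^4-2\theta^2\theta^3 .
\]
With $\rho=\Omega_1+\Omega_4$, the first five structure equations state that the connection
\begin{align*}
\nabla e_0&=\rho\,e_0+\tfrac23(\theta^3e_1+\theta^4e_2)+4(\theta^5e_3-\theta^6e_4),\\
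\nabla e_1&=3\theta^6e_0+(\rho+\Omega_1)e_1+\Omega_3e_2+\Omega_5e_3,\\
\nabla e_2&=3\theta^5e_0+\Omega_2e_1+(\rho+\Omega_4)e_2+\Omega_5e_4,\\
\nabla e_3&=\tfrac12\theta^4e_0-\tfrac13\theta^0e_1+\Omega_1e_3+\Omega_3e_4,\\
\nabla e_4&=-\tfrac12\theta^3e_0-\tfrac13\theta^0e_2+\Omega_2e_3+\Omega_4e_4
\end{align*}
is torsion-free. It satisfies $\nabla g=-2\rho\otimes g$, so it differs from the Levi-Civita connection as in \eqref{weyl}, for some one-form $\Upsilon$. We may therefore use it in (A2) and in \eqref{HX}.

Condition (A1) follows from $[e_3,e_4]\equiv-e_0$ modulo $\D$, together with $[e_3,e_0]\equiv e_1$ and $[e_4,e_0]\equiv e_2$ modulo $\D^2$. For $\ell=\R e_0$ and $X=c_1e_3+c_2e_4$ we have $\Pi_X=\Span(X,c_1e_1+c_2e_2)$, and the last two lines give $\nabla_\xi X\in\D$ for $\xi\in\Pi_X$. Every null plane meeting $\D$ in a line arises in this way from some section. So (A2) holds, and $g$ is adapted.

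By the first line, a vector tangent to the section $\R e_0$ lies in $\cH_X$ exactly when
\[
\theta^0=0\qquad\text{and}\qquad(\theta^1,\theta^2),\ (\theta^3,\theta^4),\ (\theta^5,-\theta^6)\in\R c .
\]
Every non-vertical tangent vector of $\T$ is tangent to such a section, so these equations describe $\cH_X$. In \cite{LNS}, the isomorphism $\ker\theta^0\cong\Hom(\E,\E^\perp/\E)$ is given by the block
\[
\begin{pmatrix}-2\theta^6&-12\theta^5\\[2pt]-\tfrac13\theta^4&2\theta^3\\[2pt]-\tfrac16\theta^2&\theta^1\end{pmatrix}
\]
in rows $1,4,7$ and columns $2,3$ of the Cartan connection. This block annihilates $(6c_1,c_2)$ under exactly the same conditions. The two Lie contact structures thus have the same rulings.

\end{document}
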